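# The streaming k-mismatch problem in O(k log n / log k) words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clifford, Kociumaka and Porat solved the streaming $k$-mismatch problem for a pattern of length $n$ in $O(k\log n\log\frac nk)$ bits, and conjectured that this is tight for $k\le n^{1-\varepsilon}$. We reduce the space to $O(k\log^2 n/\log k)$ bits in the same model, with equal or better time per symbol. For $n^{\varepsilon}\le k\le n^{1-\varepsilon}$ the space is $O(k\log n)$ bits, which is optimal, and the time is $O(\sqrt{k\log k})$. This refutes the conjecture. We also prove an $\Omega(\log^{3/2}n)$-bit lower bound for error probability $1/n$, valid even for exact matching.

## 1. Introduction

A pattern $P$ of length $n$ and then a text $T$ arrive one symbol at a time. The alphabet is $[0,\sigma)$ with $\sigma=n^{O(1)}$, and $n$ and $k$ are known. After each text symbol we must say whether the last $n$ symbols are within Hamming distance $k$ of $P$. If so, we must list on demand the mismatching positions and symbol pairs, called the *mismatch information*. All memory counts as space. We use a word RAM with $\Theta(\log n)$-bit words.

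**Previous results.** Porat and Porat [PP09] achieved $\tilde O(k^3)$ space, and Clifford et al. [CFPSS16] achieved $\tilde O(k^2)$. To my knowledge, the best space and worst-case time bounds are still those of Clifford, Kociumaka and Porat [CKP19]:
$$O\big(k\log n\log\tfrac nk\big)\text{ bits},\qquad O\big(\log\tfrac nk\,(\sqrt{k\log k}+\log^3n)\big)\text{ time per symbol}.$$
Later work improves the total running time using $\tilde O(k)$ or more space [GKKP20], or approximates the distances [CGKKP20, U26].

The known lower bound is $\Omega(k(\log\frac nk+\log\sigma))$ bits [CKP19]. Conjecture 6.1 of [CKP19] asserts that a further factor $\log\frac nk$ is necessary. For exact matching, the known bounds are $O(\log^2n)$ bits [PP09, BG14] and $\Omega(\log n)$ bits (see [CJPS11]).

**New results.**

**Theorem 1.** *Let $2\le k\le n$ and $\lambda=\log n/\log k$. The streaming $k$-mismatch problem can be solved with*
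$$O(\lambda k\log n)\text{ bits}\quad\text{and}\quad O\big(\lambda\sqrt{k\log k}+\log^4n\big)\text{ worst-case time per symbol}.$$
*Both bounds hold while reading the pattern as well as the text. Each answer is correct with probability at least $1-n^{-c}$, for any chosen constant $c$. The mismatch information is available in $O(k)$ time.*

Neither bound is ever worse than that of [CKP19]. For every fixed $\varepsilon>0$:

- For $k\le n^{1-\varepsilon}$, the space improves by a factor $\Theta(\log k)$. So the conjecture fails whenever $k\to\infty$ in this range.
- For $n^\varepsilon\le k\le n^{1-\varepsilon}$, space and time both improve by a factor $\Theta(\log n)$. The space complexity is then $\Theta(k\log n)$ bits for every $\sigma\ge2$.
- For $\sigma=n^{\Theta(1)}$, the space is optimal for all $k\ge n^\varepsilon$.

For very small $k$, however, $O(k)$ words cannot suffice.

**Theorem 2.** *Let $0\le k\le n/2$. A streaming algorithm that detects $k$-mismatch occurrences of a binary pattern, with error probability at most $1/n$ per answer, needs $\Omega(\log^{3/2}n)$ bits.*

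A gap between the upper and lower bounds remains for $k=n^{o(1)}$.

**Approach.** As in [PP09, CKP19], we match longer and longer prefixes of $P$, spending $O(k)$ words on each. In [CKP19] the prefix length doubles at each step. Here, every three steps raise a lower bound on the shortest approximate period of the prefix by a factor $k^{\Omega(1)}$.

The main new step (Section 6) tracks $k^{\Omega(1)}$ candidate occurrences, but gives individual $O(k)$-word sketches only to the two oldest. If a candidate has two older companions, then the part of $P$ it has matched so far approximately reappears later in $P$. We can therefore recover the information we did not store from text that is still to come. A second step (Section 5) crosses an approximately periodic stretch of any length.

## 2. Preliminaries

Strings are indexed from 0. *Time $t$* is the moment when $t$ symbols of the stream in question have been read.

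An *$h$-occurrence* of $U$ in $T$ is a position $s$ with $\mathrm{Ham}(U,T[s..s+|U|))\le h$. It *ends* at $s+|U|$. An integer $d\ge1$ is an *$h$-period* of $U$ if $U[i]\ne U[i+d]$ for at most $h$ indices $0\le i<|U|-d$. Substrings inherit $h$-periods. The triangle inequality gives two further facts:

- If $U$ has two $h$-occurrences at distance $d$, then $d$ is a $2h$-period of $U$.
- An $h$-period of $U$ is an $(h+2h')$-period of every $V$ with $\mathrm{Ham}(U,V)\le h'$.

A string with an $O(k)$-period $p\le k$ has a *periodic representation* of $O(k)$ words. It consists of the first $p$ symbols and the violations of the period.

**Polynomials.** We work over a prime field of sufficiently large size $n^{O(1)}$, and encode the symbol $a$ as $a+2\sigma a^2$. The difference of two distinct codes is $(a-a')(1+2\sigma(a+a'))$, which determines both $a$ and $a'$.

We identify a string $U$ with the polynomial $\sum_iU[i]X^i$, and write
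$$U\langle i,j\rangle=\sum_{i\le l<j}U[l]X^l,\qquad U_j=U\langle0,j\rangle .$$
Let $\|A\|$ be the number of nonzero coefficients of $A$. The *mismatch polynomial* of $U$ at position $s$ is $e=T\langle s,s+|U|\rangle-X^sU$. It encodes the mismatch information.

**Cited tools.** Put $\tau=\sqrt{k\log k}+\log^3n$ and $K=36k$. We use four results from [CKP19], numbered as in the arXiv version.

**(T1) Sketches** (Section 2; we need only the linear part). A polynomial $A$ of degree $O(n)$ has a linear sketch $\mathrm{sk}(A)$ of $O(k)$ words, made of $2K+1$ power sums and a Karp–Rabin fingerprint. The following operations use $O(k)$ words.

- Adding two sketches, or multiplying by $X^j$, takes $O(k\log n)$ time.
- Adding a monomial takes $O(\log^2n)$ time. The updated sketch can be extracted in $O(k\log^2n)$ time.
- *Decoding* takes $O(k\log^3n)$ time. With high probability it returns $A$ if $\|A\|\le K$, and reports failure otherwise.

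**(T2) Periodic prefixes** (Lemma 3.1). A deterministic streaming algorithm finds the longest prefix of its input with a $(4k+1)$-period at most $k$, and its periodic representation. It uses $O(k)$ words, $O(\tau)$ time per symbol and $O(k\tau)$ time at the end.

**(T3) Periodic patterns** (Theorem 3.8). Given the periodic representation of a pattern and $h\in\{k,2k\}$, a deterministic streaming algorithm reports each $h$-occurrence as it ends. It uses $O(k)$ words and $O(\tau)$ time per symbol, and supplies mismatch information in $O(k)$ time. We allow it $O(k\tau)$ set-up time.

**(T4) General patterns** (Theorem 1.2). For a streamed pattern of length at most $n$, the $h$-occurrences and their mismatch information can be found in $O(h\log n)$ words and $O(\log n\,(\sqrt{h\log h}+\log^3n))$ time per symbol. With the field size above, the error probability is an arbitrarily small inverse polynomial in $n$.

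**Conventions.** Until Section 8, assume $|T|\le2n$.

We analyse the *ideal execution*, in which every randomized subroutine answers correctly. It makes polynomially many decoding calls, on polynomials that do not depend on the fingerprint's randomness. A union bound shows that the real execution agrees with it with probability $1-n^{-c}$. The real algorithm gives up if it would exceed its resource bounds.

A procedure is *light* if it uses $O(k)$ words and does $O(k\tau)$ work during any $k$ consecutive symbols, including set-up. We always maintain the sketch of the part of the stream read so far.

## 3. Verifying one alignment

To test position $s$ directly we would need $\mathrm{sk}(T_s)$. A weaker object suffices. A *guess* for $s$ is a pair $(\delta,G)$ with $\delta\ge1$ and $\deg G<s+\delta$. Its *error* is $\|(1-X^\delta)T_s-G\|$.

**Lemma 3.** *Let $t=s+|U|$ and $h\le2k$. Given $\mathrm{sk}(T_t)$, $\mathrm{sk}(X^sU)$, $\delta$ and $\mathrm{sk}(G)$ for a guess $(\delta,G)$, we can do the following in $O(k\tau)$ time and $O(k)$ words. We either reject, or correctly report $s$ as an $h$-occurrence of $U$ together with its mismatch polynomial. An $h$-occurrence is not rejected if the error is at most $32k$.*

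*Proof.* Let $e$ be the mismatch polynomial. Decode
$$Y=(1-X^\delta)(T_t-X^sU)-G=(1-X^\delta)e+\big((1-X^\delta)T_s-G\big),$$
and reject on failure. If $\|e\|\le2k$ and the error is at most $32k$, then $\|Y\|\le K$ and decoding succeeds.

Whatever the error, the last bracket has degree below $s+\delta$. So for $i\ge s$ we have $Y[i+\delta]=e[i+\delta]-e[i]$, and hence
$$e[i]=-\sum_{j\ge1}Y[i+j\delta].$$
Sort the terms of $Y$ by residue modulo $\delta$ and then by exponent. Suffix sums now describe $e$ as constant on each of $O(k)$ arithmetic progressions, and zero elsewhere. Compute $\|e\|$ from this description. Output $e$ if $\|e\|\le h$, and reject otherwise. ∎

Approximate periodicity supplies guesses. Define $\Phi_\delta(y)=T_{y+\delta}-X^\delta T_y$. For $u\le y$,
$$\|\Phi_\delta(y)-\Phi_\delta(u)\|=\mathrm{Ham}\big(T[u..y),\,T[u+\delta..y+\delta)\big).\tag{1}$$

**Lemma 4.** *Let $u\le r\le s$, and put*
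$$G=\Phi_\delta(u)-X^{s-r}\big(\Phi_\delta(u)-(1-X^\delta)T_r\big).$$
*Then $(\delta,G)$ is a guess for $s$ with error at most*
$$2\,\mathrm{Ham}\big(T[u..s),T[u+\delta..s+\delta)\big)+\mathrm{Ham}\big(T[r..r+\delta),T[s..s+\delta)\big).$$

*Proof.* The degree bound follows from $u\le r\le s$. Since $(1-X^\delta)T_y=\Phi_\delta(y)-T\langle y,y+\delta\rangle$, the polynomial $(1-X^\delta)T_s-G$ equals
$$\big[\Phi_\delta(s)-\Phi_\delta(u)\big]-X^{s-r}\big[\Phi_\delta(r)-\Phi_\delta(u)\big]-\big[T\langle s,s+\delta\rangle-X^{s-r}T\langle r,r+\delta\rangle\big].$$
Apply (1) to the first two brackets. ∎

Thus the two sketches $\mathrm{sk}(\Phi_\delta(u))$ and $\mathrm{sk}(T_r)$ give a guess for every $s\ge r$.

## 4. Choosing when to verify

We can afford Lemma 3 only $O(1)$ times per $k$ symbols, so we need a filter.

Cut $P[0..v)$ greedily into *pieces*. Each piece is the longest prefix of the remaining string that has a $(4k+1)$-period at most $k$. A piece other than the last has no $4k$-period at most $k$, since otherwise it could be extended. Its $2k$-occurrences in any string are therefore more than $k$ apart.

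Let $m_0$ be the length of the first piece of $P$. For $v>m_0$, let $F_v=SS'$ consist of the last two pieces of $P[0..v)$, stored by their periodic representations.

**Lemma 5.** *There are light procedures for the following tasks. In (b) and (c), consecutive alarms are more than $k$ apart.*

*(a) While reading $P$, supply $F_v$ at time $v$ on request, with $O(1)$ requests per $k$ symbols.*

*(b) Given $F_v$, read $T$ and raise alarms. These include every time at which a $2k$-occurrence of $F_v$ ends.*

*(c) Given $F_v=SS'$ at time $v$ of the pattern, keep reading $P$ and raise alarms. These include time $v+|S|+d$ whenever $d\ge1$ and a $2k$-occurrence of $F_v$ in $P$ ends at $v+d$.*

*Proof.* For (a), run (T2) on the current piece. Every $k$ symbols, and at each request, finish a copy of this run. If the copy returns a proper prefix of its input, that prefix is a completed piece. Then restart (T2) on the at most $k$ leftover symbols, which we keep in a buffer.

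For (b) and (c), let $L=|F_v|$, and let $p,p'\le k$ be the stored periods of $S,S'$. We first build a *delay line*. It reads a stream $Z$ and outputs it with a prescribed delay of at most $L$, possibly replacing some symbols by 0.

Cut $Z$ greedily into *segments*, each as long as possible subject to having $p$ or $p'$ as an $(8k+1)$-period. A segment can be recorded in $O(k)$ words and replayed in constant time per symbol. Mark the segments that contain a position divisible by $L$. Retain:

- the last three segments;
- every segment at most two segments away from a marked one, until it has been output.

Output 0 for the symbols of discarded segments. At any time, the segments not yet fully output meet the last $L+1$ positions. Only $O(1)$ marked segments are within two segments of these, so we retain $O(1)$ segments.

A $2k$-occurrence of $F_v$ consists of two parts, with $(8k+1)$-periods $p$ and $p'$. A segment that starts inside a part reaches at least the end of that part. So the occurrence meets at most three segments. One of them is marked, because the occurrence has length $L$. Hence the occurrence is output unchanged.

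For (b), take $Z=T$ with delay $|S'|$. Feed the output to (T3) with pattern $S$ and threshold $2k$, and raise an alarm at each report.

For (c), take $Z=P[v..n)$ with delay $L$. During the first $L$ steps, feed the same matcher with $F_v$ itself. Afterwards feed it the delayed stream. An occurrence that starts inside this copy of $F_v$ uses only the first three segments of $Z$, and the first is marked, so it is also preserved. If an occurrence ends at $v+d$, its $S$-part is complete after $d+|S|$ steps, as required. ∎

For $m\ge m_0$, an *$m$-matcher* reports each $k$-occurrence $s$ of $P[0..m)$ at time $s+m$, together with its mismatch polynomial $e$. Its reports are more than $k$ apart. Using $\mathrm{sk}(P_m)$, it also supplies the sketch of
$$T_s=T_{s+m}-X^sP_m-e.\tag{2}$$
Tool (T3) gives a light $m_0$-matcher.

A *stage* from $m$ to $M>m$ turns an $m$-matcher into an $M$-matcher. Within a stage, the positions reported by the $m$-matcher are called *candidates*. The $k$-occurrences of $P[0..M)$ are called *true*. Every true position is a candidate.

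## 5. The periodic stage

**Lemma 6.** *Let $m_0\le m<M$, $1\le d\le m$ and $z\le\min(9m,M)$. Suppose that $d$ is a $2k$-period of $P[z..M)$. Given $d$, $\mathrm{sk}(P_M)$ and $F_M$, there is a light stage from $m$ to $M$.*

Taking $z=M$ and $d=1$ gives a light stage whenever $M\le9m$. We call this a *short stage*.

*Proof.* Call the text intervals $[jm,(j+1)m)$ *cells*. The *record* of a cell holds its first two candidates $s_1<s_2$, as far as they exist, with $\mathrm{sk}(T_{s_1})$ and $\mathrm{sk}(T_{s_2})$.

We group the cells into *epochs*, the first of which starts at 0. For each positive multiple $g$ of $m$, at time $g+d$, decode $\Phi_d(g)-\Phi_d(u)$, where $u$ is the start of the current epoch. If it has at most $4k$ terms, we say that $g$ *passes*. Otherwise we close the epoch as $[u,g)$ and start a new one at $g$.

We keep the records of the cells that meet the last $2m$ positions. For each of the last 11 epochs, with start $u$, we also keep:

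- $\mathrm{sk}(\Phi_d(u))$;
- the first candidate $r\ge u$, with $\mathrm{sk}(T_r)$;
- the record of its last cell, if the epoch is closed.

These can be maintained because $d\le m$. Indeed, $r$ is not reported before time $u+d$, and the cell $[g-m,g)$ still has its record at time $g+d$.

At each alarm $t\ge M$ of Lemma 5(b) for $F_M$, put $s=t-M$. Apply Lemma 3, with $h=k$, to each of the following $O(1)$ guesses:

1. For a stored cell with $s_1=s$, the exact guess $(1,(1-X)T_s)$.
2. For a stored cell with $s_2\le s$, Lemma 4 with $u=r=s_1$ and $\delta=s_2-s_1$.
3. For a stored epoch with $r\le s$, Lemma 4 with its $u$ and $r$, and $\delta=d$.

Report $s$ if some test accepts. This procedure is light, and by Lemma 3 it reports only true positions.

Now let $s$ be true and $t=s+M$. There is an alarm at time $t$. The string $T[s+z..t)$ has $4k$-period $d$. By (1), an epoch that starts at or after $s+z$ is therefore not closed by time $t$. At most nine epochs start in $(s,s+z)$. Hence the epoch containing $s$ is among the last 11.

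Let $g$ be the least multiple of $m$ greater than $s$. There are two cases.

*Case 1: $g$ has passed by time $t$.* Use guess 3 for the epoch containing $s$, where $u\le r\le s$. The first distance in Lemma 4 is at most $4k$, by (1). The second is at most $2k$, because $r$ and $s$ are candidates and $d\le m$. The error is at most $10k$.

*Case 2: $g+d>t$, or the epoch was closed at $g$.* In either event, the record of the cell containing $s$ is stored. If $s=s_1$, guess 1 is exact. Otherwise use guess 2. Here $s_1,s_2,s$ are candidates, and $s-s_1<m$ and $\delta<m$. So both distances in Lemma 4 are at most $2k$, and the error is at most $6k$.

In both cases $s$ is reported. ∎

## 6. The sparse stage

We first need small sketches that estimate Hamming distances. The construction is the sampling test of Kushilevitz, Ostrovsky and Rabani [KOR00], with limited randomness.

**Lemma 7.** *With a shared random seed of $O(\log n)$ words, a string of length at most $n$ can be summarized in $O(\log k)$ words, in $O(\log^2n)$ time per symbol. The summaries of two equal-length strings at Hamming distance $H$ give, in $O(\log^2n)$ time, an estimate $D\in[0,\infty]$. With high probability $D\ge H$, and $D\le8H$ if $H\le k$.*

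*Proof.* Let $\Lambda=\lceil\log_24k\rceil$. Use $\Theta(\log n)$ independent repetitions. Each has two independent random maps:

- a pairwise independent uniform map $f:[0,n)\to[0,2^\Lambda)$;
- a map $g:[0,n)\times[0,\sigma)\to\{0,1\}$ for which every nonempty XOR of values equals 1 with probability in $[0.4,0.6]$.

Both can have $O(1)$-word seeds and $O(\log n)$ evaluation time. For $g$, use the quadratic-character construction of [AGHP92]. For each repetition and each $\ell=0,\dots,\Lambda$, the summary of $U$ stores the bit
$$\bigoplus_{i:\ 2^\ell\mid f(i)}g(i,U[i]).$$

Fix $\ell$ and put $\mu=H/2^\ell$. The number of sampled mismatches has mean $\mu$ and second moment at most $\mu+\mu^2$. So it is nonzero with probability between $\mu/(1+\mu)$ and $\mu$. The two strings' bits therefore differ with probability at least $0.2$ if $\mu\ge1$, and at most $0.15$ if $\mu\le1/4$.

Say that $\ell$ *fires* if the bits differ in at least a $0.175$ fraction of the repetitions. By Chernoff bounds, with high probability every $\ell$ with $2^\ell\le H$ fires and no $\ell$ with $2^\ell\ge4H$ does. Return 0 if nothing fires, and $\infty$ if $\Lambda$ fires. Otherwise return $2^{\ell+1}$ for the largest firing $\ell$. ∎

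All stages share one seed. By a union bound, we may assume that Lemma 7 holds for all pairs of substrings of the input. Put $B=\lceil k^{1/36}\rceil\ge2$.

**Lemma 8.** *Let $b\ge k$ and $m_0\le m<M\le6B^3b$. Suppose that $P[0..m)$ has no $2k$-period at most $b$. Cut $[0,M)$ into blocks at the positions congruent to $m$ modulo $b$. Given $\mathrm{sk}(P_M)$ and the summaries of the blocks of $P[m..M)$, there is a stage from $m$ to $M$ that is light, not counting the shared seed.*

*Proof.* The hypothesis implies that $m>b$ and that candidates are more than $b$ apart. Put $N=6B^3+1=O(k^{1/12})$. There are at most $N$ blocks, and $O(N)$ candidates in any $2M$ consecutive positions.

**Estimates.** For each candidate $c$ and block $J$, we compute an estimate $D(c,J)$ of $\mathrm{Ham}(P[J],T[c+J])$. For blocks inside $[0,m)$, the $m$-matcher gives the exact value. For a later block, we summarize $T[c+J]$ as it arrives and apply Lemma 7 when it ends. The estimates for $c$ are kept until time $c+2M$.

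Call $c$ *live* at time $t\in[c+m,c+M]$ if its estimates so far sum to at most $8k$. A true position is live throughout this interval. Since blocks have length at most $b$,
$$c\text{ live at time }t-1\ \Longrightarrow\ \mathrm{Ham}\big(P[0..t-b-c),\,T[c..t-b)\big)\le8k.\tag{3}$$

**Chains.** A *link* is an interval $[r,r')$ between consecutive candidates. When $r'$ is reported, consider each candidate $c\le r$ with $r'\le c+M$. Add up $D(c,J)$ over the blocks $J$ that meet $[r-c,r'-c)$. These estimates are already available, because $m>b$. The smallest such sum is the *weight* of the link, and a minimizing $c$ is its *source*. If there is no such $c$, the weight is $\infty$.

We group consecutive candidates greedily into *chains*. A new candidate joins the current chain if the chain then has at most $N$ links, of total weight at most $16k$. Otherwise it starts a new chain. For the last two chains we store the first candidate $u$, the sketch $\mathrm{sk}(T_u)$, and the links with their sources.

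*The chain of a true position $s$ is stored until time $s+M$.* Otherwise two consecutive chains have started by then, at candidates $u<u'$ in $(s,s+M)$. There are at most $N$ links between $u$ and $u'$, and $s$ is an eligible source for each. Links are longer than $b$, so each shifted block $s+J$ meets at most two of them. Their total weight is thus at most $2\sum_JD(s,J)\le16k$. Then $u'$ would have joined the chain of $u$, a contradiction.

Let $s$ be a candidate whose chain starts at $u$. Define a linear map on polynomials of degree below $M$ by
$$\Gamma(V)=\sum X^c\,V\langle r-c,\,r'-c\rangle .$$
The sum is over the links $[r,r')$ between $u$ and $s$, and $c$ is the source of the link. The exponents of $\Gamma(V)$ lie in $[u,s)$, and each coefficient of $V$ is used at most $N$ times.

Estimates never fall below the true distances, so $\|T\langle u,s\rangle-\Gamma(P_M)\|\le16k$. Hence
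$$\big(1,\ (1-X)(T_u+\Gamma(P_M))\big)\tag{4}$$
is a guess for $s$ with error at most $32k$. It remains to compute $\mathrm{sk}(\Gamma(P_M))$ without access to the pattern.

**Promotion.** We *promote* $s$ at the first time $t$ at which it is one of the two oldest live candidates. It stays among the two oldest for as long as it is live, and we discard its promotion data when it stops being live. So at most two candidates have such data at once. Every true $s$ is promoted, since it is the oldest live candidate at time $s+M$.

If $t=s+m$, the $m$-matcher has just supplied $\mathrm{sk}(T_s)$. We store it and use the exact guess at time $s+M$.

Suppose now that $t>s+m$. If the chain of $s$ is no longer stored, then $s$ is not true and we ignore it. Otherwise we copy that chain's data.

At time $t-1$ there were live candidates $c_0<c_1<s$. Put $d=c_1-c_0>b$ and $a=t-s$. Since $s-c_1>b$, we have $c_1+a<t-b$. Since $t-1\le c_0+M$, we also have $a+d\le M$. By (3), the string $T[c_1..c_1+a)$ is within distance $8k$ of both $P[0..a)$ and $P[d..d+a)$. Therefore
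$$P[i]\ne P[i+d]\quad\text{for at most }16k\text{ indices }i\in[0,a).\tag{5}$$

For $0\le i<M$, let $\pi(i)$ be the first of $i,i+d,i+2d,\dots$ that is at least $a$. Then $a\le\pi(i)<M$. Define a substitute for the pattern by
$$V[i]=T[s+\pi(i)]\qquad(0\le i<M).$$
All symbols of $V$ arrive *after* the promotion and by time $s+M$. Each text symbol fills at most $N$ positions of $V$. So we can accumulate $\mathrm{sk}(V)$ and $\mathrm{sk}(\Gamma(V))$ with $O(N^2)$ monomial additions per symbol.

**Correction.** Let $E=P_M-V$. We claim that $\|(1-X^d)E\|\le35k$ if $s$ is true. In that case $E$ has at most $k$ nonzero coefficients at indices $\ge a$. Consider three ranges of exponents of $(1-X^d)E$.

- At exponents $i+d$ with $i\ge a$, the coefficient is $E[i+d]-E[i]$. At most $2k$ of these are nonzero.
- At exponents $i+d$ with $0\le i<a$, we have $V[i]=V[i+d]$, so the coefficient is $P[i+d]-P[i]$. By (5), at most $16k$ of these are nonzero.
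- At exponents $i<d$, the coefficient is $E[i]$. It is nonzero only if the residue class of $i$ modulo $d$ contains an index from (5), or $E[\pi(i)]\ne0$. At most $17k$ of these are nonzero.

This proves the claim.

At time $s+M$, decode $Y=(1-X^d)E$ from $\mathrm{sk}(P_M)$ and $\mathrm{sk}(V)$, and reject $s$ on failure. Otherwise $E[i]=\sum_{j\ge0}Y[i-jd]$. Thus $E$ is supported on at most $K$ residue classes, each with at most $N$ indices below $M$. Enumerate its terms class by class, in $O(k)$ words, and add their images under $\Gamma$ to $\mathrm{sk}(\Gamma(V))$. This takes $O(kN^2)$ monomial additions and yields $\mathrm{sk}(\Gamma(P_M))$.

Finally, apply Lemma 3 with $h=k$ to the guess (4). Exactly the true positions are reported.

**Cost.** The estimates, summaries and links take $O(N^2+N\log k)=O(k)$ words, and there are $O(1)$ sketches of type (T1).

During any $k$ consecutive symbols, $O(1)$ candidates are reported or tested. At most $O(N)$ are promoted, at a cost of $O(k)$ each for initializing and copying data. All other work in this interval is $O(kN^2\log^2n)$. The stage is light, because
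$$N^2\log^2n=O\big((\sqrt k)^{1/3}(\log^3n)^{2/3}\big)=O(\tau).\qquad∎$$

## 7. Building the stages in one pass

Let $n'=n-4k$, and assume $m_0<n'$.

**Lemma 9.** *One pass over $P$ produces the data for the $m_0$-matcher and for $O(\lambda)$ light stages leading from $m_0$ to $n'$. The pass uses $O(\lambda k)$ words and does $O(k(\lambda\tau+\log^4n))$ work during any $k$ consecutive symbols.*

*Proof.* The method of Lemma 5(a) detects $m_0$ at most $k$ symbols late. We run the construction $2k$ symbols behind that detector, so it knows $m_0$ on reaching it.

The construction proceeds in rounds. A round starts at time $y$ with a parameter $x\ge k$, under this invariant:

> Stages leading from $m_0$ to $y$ have been built, and $P[0..y)$ has no $2k$-period at most $x$.

Initially $(y,x)=(m_0,k)$. In each round, put $x'=Bx$ and $y'=y+3B^2x'$. Steps 1 and 2 run together while $P[y..y')$ is read.

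**Step 1: reach $y'$.** If $y\le3B^3x$, then $y'\le6B^3x$, and we build a sparse stage from $y$ to $y'$ with $b=x$. Otherwise $y'<2y$, and we build a short stage. In both cases we collect the required data as the symbols arrive.

**Step 2: find a local repetition.** For each $z=y+3ix'$ with $0\le i<B^2$, run (T4) on the pattern $P[z..z+x')$ and the text $P[z+x'..z+3x')$. Use the smaller threshold $k'=\lceil2k/B\rceil\le k$. These runs are disjoint in time.

Stop at the first report. It gives $z$ and $\delta\in[x',2x']$ with
$$\mathrm{Ham}\big(P[z..z+x'),\,P[z+\delta..z+\delta+x')\big)\le k.\tag{6}$$
Keep $\mathrm{sk}(P_z)$ and $\mathrm{sk}(P_{z+\delta})$. The latter follows from the reported mismatch polynomial $e$, since
$$P_{z+\delta}=P_{z+\delta+x'}-X^\delta(P_{z+x'}-P_z)-e.$$

Suppose that $P[0..y')$ has a $2k$-period $d\le x'$. We show that there is then a report. By the invariant $d>x$, so $j=\lceil x'/d\rceil\le B$ and $x'\le jd\le2x'$. One of the $B^2$ disjoint windows $P[z..z+3x')$ contains at most $2k/B^2$ violations of the period $d$. In that window, $j$ applications of the triangle inequality show that the shift $jd$ gives at most $2k/B$ mismatches.

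So if there is no report, the invariant holds for $(y',x')$ and we start the next round. Otherwise we go to Step 3.

**Step 3: follow the periods until none is left.** We perform consecutive *trials*, starting at $v_0=y'$. Trial $i$ starts at time $v_i$ and saves $\mathrm{sk}(P_{v_i})$ and $F_{v_i}=SS'$. Put
$$w=v_i+|S|,\qquad v_{i+1}=w+x'\le3v_i.$$
Start the alarms of Lemma 5(c) at time $v_i$, and save $\mathrm{sk}(P_w)$ at time $w$.

At each alarm $w+d$ with $1\le d\le x'$, test whether $s=z+d$ is a $2k$-occurrence of $U=P[z..w)$ in $P$. For this, use Lemma 3 with $P$ in the role of $T$, noting that $X^sU=X^d(P_w-P_z)$. The guess comes from Lemma 4, with $u=r=z$ and the $\delta$ of Step 2. The trial *succeeds* if some $d$ is accepted. Trials have two properties.

*(i) An accepted $d$ is a $2k$-period of $P[z..v_i)$.* Indeed, it is a $2k$-period of $P[z..w+d)$.

*(ii) If $P[0..v_{i+1})$ has a $2k$-period $d\le x'$, then trial $i$ succeeds.* A $2k$-occurrence of $F_{v_i}$ ends at $v_i+d$, so there is an alarm at $w+d$. Also, $z+d$ is a $2k$-occurrence of $U$. The first distance in Lemma 4 is at most $k$ by (6), and the second is at most $2k$ by periodicity. The error is at most $4k$, so $d$ is accepted.

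Let $f$ be the first trial that fails, and put $v=v_{\max(f-1,0)}$.

- If $f\ge1$, add a periodic stage from $y'$ to $v$, using $z$ and a value $d$ accepted in trial $f-1$. Lemma 6 applies by (i), since $z,d\le y'$.
- Add a short stage from $v$ to $v_{f+1}\le9v$.

Only the data of the last two trials is ever needed. By (ii), the invariant holds for $(v_{f+1},x')$, and we start the next round.

**Termination.** If position $n'$ is reached during Step 1, we end that stage at $n'$. If it is reached during trial $f$, we set $v_{f+1}=n'$ and add stages as though the trial had failed. Empty stages are omitted. The hypotheses of Lemmas 6 and 8 still hold.

**Cost.** The invariant implies $x<y\le n$. So there are at most $1+\log_B(n/k)=O(\lambda)$ rounds. Each adds at most three stages, with $O(k)$ words of data per stage. The seed of Lemma 7 takes $O(\log n)=O(\lambda k)$ words.

Windows and trials are longer than $k$, and alarms are more than $k$ apart. So all the running procedures except (T4) are light. Since $k'=O(k^{35/36})$, the single active copy of (T4) uses $O(k'\log n)=O(\lambda k)$ words. Its time per symbol is
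$$O\big(\log n\,(\sqrt{k'\log k'}+\log^3n)\big)=O\big(\lambda\sqrt{k\log k}+\log^4n\big).\qquad∎$$

## 8. Proof of Theorem 1

Keep the last $5k$ symbols of the pattern and of the text. Let $\tau^*=\lambda\tau+\log^4n$, which is $O(\lambda\sqrt{k\log k}+\log^4n)$.

Suppose first that $m_0\ge n'$. Then $P$ has an $(8k+1)$-period at most $k$. We obtain its periodic representation from (T2) and the buffer, and apply (T3). As in [CKP19], the remaining $O(k\tau^*)$ preparation work is completed during the first $k\le n$ text symbols, in time for the first answer.

Now suppose that $m_0<n'$. Lemma 9 gives an $n'$-matcher in $O(\lambda k)$ words. To handle texts of any length, we start a new copy every $n$ symbols and run it for $2n$ symbols. Two copies are active at a time.

The total work caused by any $k$ consecutive input symbols is $O(k\tau^*)$. We buffer the input in batches of $k$ symbols and process each batch while the next one arrives. This gives $O(\tau^*)$ worst-case time per symbol, with a delay of at most $2k$ symbols.

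We remove the delay by the tail trick used in [CFPSS16, CKP19]. A $k$-occurrence $s$ of $P[0..n')$ is known, with its mismatches, by time $s+n-2k$. During the next $2k$ arrivals we compare $P[n'..n)$ directly with $T[s+n'..s+n)$, making $O(1)$ comparisons per arrival and extending the mismatch list. These positions $s$ are more than $k$ apart, so only $O(1)$ are pending at once. The answer and its mismatch information are ready at time $s+n$. ∎

## 9. Proof of Theorem 2

Logarithms are binary in this section. Suppose that the algorithm has $\beta$ bits of memory, and let $\rho$ denote all its random bits. We use a standard consequence of the data-processing inequality: for distributions $\mu,\nu$ and any event $\mathcal E$,
$$\mu(\mathcal E)\log\frac1{\nu(\mathcal E)}\le \mathrm{KL}(\mu\|\nu)+1.\tag{7}$$

**The inputs.** Let $g=\lfloor\sqrt{(\log n)/2}\rfloor$ and $w=\lceil\log n\rceil$. Let $x=(x_1,\dots,x_{g^2})$ consist of independent uniform $w$-bit strings. Let $Z_0(x)$ be empty, and define
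$$Z_l(x)=Z_{l-1}(x)\,x_l\,Z_{l-1}(x).$$
For large $n$ we have $|Z_{g^2}(x)|\le n/2$. The pattern $P$ is $Z_{g^2}(x)$ padded with zeros to length $n$. Let $P'$ be $P$ with its last $k$ bits flipped.

For indices $i\le j$ and a sequence $y=(y_1,\dots,y_j)$ of $w$-bit strings, consider the text
$$Z_j(y)\;P'\big[\,|Z_i(x)|\,..\,n\big).$$
The string $Z_j(y)$ ends with $Z_i(y)$. So the correct final answer is "yes" exactly when $y_{\le i}=x_{\le i}$.

**Choosing $j$ and $i$.** Let $A$ be the memory state after the pattern. By the chain rule, some $j\in\{g,2g,\dots,g^2\}$ satisfies
$$I\big(A;\,x_{j-g+1},\dots,x_j\mid\rho,x_{\le j-g}\big)\le\beta/g.\tag{8}$$
Let $C(y)$ be the state after then reading $Z_j(y)$. It is a function of $(\rho,A,y)$. Again by the chain rule, some $i\in(j-g,j]$ satisfies
$$I\big(C(x_{\le j});\,x_i\mid\rho,A,x_{<i}\big)\le\beta/g.\tag{9}$$

**Two texts with the same answer.** Sample $y$ independently from the conditional law of $x_{\le j}$ given $(\rho,A,x_{\le i})$. Then $(\rho,A,y)$ has the same law as $(\rho,A,x_{\le j})$. Put $C=C(y)$. Next sample $y'$ independently from the conditional law of $y$ given $(\rho,A,y_{<i},C)$. Since $C(y')=C(y)$, the algorithm gives the same final answer on the texts built from $y$ and $y'$.

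Let $\mu$ and $\mu'$ be the laws of $(\rho,x,y)$ and $(\rho,x,y')$. Let $\nu_l$ be the law of the triple when its third component agrees with $x$ up to index $l$, and is independent and uniform afterwards.

Under $\nu_l$ the input is independent of $\rho$, so the error guarantee applies. Hence "no" has probability at most $1/n$ under $\nu_i$. Likewise, "yes" has probability at most $1/n+2^{-w}\le2/n$ under $\nu_{i-1}$.

**Comparing the laws.** By (8) and the chain rule,
$$\mathrm{KL}(\mu\|\nu_i)=(j-i)w-H(y\mid\rho,A,y_{\le i})\le\beta/g.$$
Since $C$ is determined by $(\rho,x,y')$,
$$\begin{aligned}
H(y'\mid\rho,x)&=H(C\mid\rho,A,y_{\le i})+H(y\mid\rho,A,y_{<i},C)\\
&=H(y\mid\rho,A,y_{<i})-I(C;y_i\mid\rho,A,y_{<i})\\
&\ge(j-i+1)w-2\beta/g,
\end{aligned}$$
where the last step uses (8) and (9). Thus $\mathrm{KL}(\mu'\|\nu_{i-1})\le2\beta/g$.

The two texts always receive the same answer, so (7) gives
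$$1=\mu(\text{no})+\mu'(\text{yes})\le\frac{3\beta/g+2}{\log(n/2)}.$$
Therefore $\beta=\Omega(g\log n)=\Omega(\log^{3/2}n)$. ∎
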